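\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title[On the minimum number of subtrees]{On the minimum number of subtrees for a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2012, Zhang and Zhang asked which trees with a given degree sequence have the fewest subtrees. They showed that these trees are caterpillars and determined them when there are at most five internal vertices. In this article, we solve the problem for every degree sequence. If there is no vertex of degree $2$, or if the maximum degree is at most $4$, then the extremal tree is unique and is produced by a simple balancing rule. If there are $l\ge1$ vertices of degree $2$, the same rule governs all but $\log_2 l+O(1)$ steps of the construction, and the extremal trees are read off from an explicit list of fewer than $64l$ caterpillars.
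\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $T$ be a tree with $n\ge2$ vertices, and write $N_T$ for the number of its nonempty subtrees. We call $T$ \emph{minimal} if no tree with the same degree sequence has fewer subtrees. A \emph{caterpillar} is a tree whose internal vertices all lie on one path.

Sz\'ekely and Wang \cite{SzW} studied the extreme values of $N_T$ among binary trees, and Kirk and Wang \cite{KW} found the maximum for a given order and maximum degree. For a given degree sequence, Zhang, Zhang, Gray and Wang \cite{ZZGW} showed that the maximum is attained by the so-called greedy tree. The opposite question was posed by Zhang and Zhang (\cite{ZZ}, Problem 1.1): given a degree sequence, find the least value of $N_T$ and all trees that attain it. They proved that
\begin{enumerate}
\item every minimal tree is a caterpillar;
\item along such a caterpillar, the internal degrees first weakly decrease and then weakly increase.
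\end{enumerate}
They also solved the problem for at most five internal vertices. Sills and Wang \cite{SiW} likewise obtained (1), together with some properties of minimal caterpillars. Conditions (1) and (2) can leave exponentially many candidates in terms of the number of internal vertices. Moreover, the best candidate depends on the actual values of the degrees, and not only on their order. For this reason, both papers regard a general description as difficult. The related problem of maximizing the Wiener index was solved by a polynomial time algorithm of \c{C}ela, Schmuck, Wimer and Woeginger \cite{CSWW}. We are not aware of an earlier result of this kind for subtrees.

Our description builds the caterpillar from its two ends. Fix the degree sequence of a tree. Let $d_1\ge\dots\ge d_k$ be its entries that are at least $3$, let $h$ be the number of entries that are at least $4$, and let $l$ be the number of entries equal to $2$. A \emph{run} is the following procedure.
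\begin{itemize}
\item Start with two \emph{arms}. Each consists of a single vertex, its \emph{tip}, and has \emph{value} $2$.
\item In step $i=1,\dots,k$, choose one arm. Join its tip to a new vertex carrying $d_i-2$ pendant leaves, which becomes the new tip. Replace the value $z$ of this arm by $z_i=2^{d_i-2}z+1$.
\item Finally, join the two tips by a path with $l$ inner vertices.
\end{itemize}
The value of an arm is one more than the number of its subtrees that contain the tip. Every run produces a caterpillar $T$ with the prescribed degrees. If $L$ and $R$ are the final values of the arms, then
\begin{equation}\label{eq:count}
N_T=(L-1)(R-1)+l(L+R-2)+\frac{l(l+1)}{2}+2+\sum_{i=1}^{k}(z_i+d_i-3).
\end{equation}

A step is \emph{balanced} if the value of the chosen arm, before the step, is at most that of the other arm. Step $i$ is \emph{free} if
\begin{equation}\label{eq:free}
d_i\ge5\qquad\text{and}\qquad 2^{h-i}<32\,l.
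\end{equation}
A run is \emph{admissible} if every step that is not free is balanced.

\begin{thm}\label{thm:main}
Every minimal tree is produced by an admissible run. Hence the least number of subtrees for the given degree sequence is the least value of \eqref{eq:count} over the admissible runs, and the minimal trees are exactly those produced by the admissible runs that attain it.
\end{thm}

Arms of equal value turn out to be identical, so a balanced step involves no real choice. In particular, all runs with only balanced steps produce the same tree, which we call the \emph{balanced caterpillar}.

\begin{cor}\label{cor:unique}
If the degree sequence has no entry $2$, or has no entry greater than $4$, then the balanced caterpillar is the unique minimal tree.
\end{cor}

\begin{cor}\label{cor:list}
If $l\ge1$, then the admissible runs produce fewer than $64l$ non-isomorphic trees. For every degree sequence, the minimum and all minimal trees can be found with $O(n^2)$ arithmetic operations on integers of $O(n)$ bits.
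\end{cor}

In the general case, the answer is thus a minimum over a short list rather than a closed formula. Proposition \ref{prop:partition} explains why: for large $l$, a minimal tree encodes an optimal solution of the number partitioning problem. It also shows that the second condition in \eqref{eq:free} is best possible up to the constant $32$.

The balancing rule resembles the longest processing time rule for two machines, analysed by Graham \cite{G}. In scheduling, that rule is only approximately optimal.

\section{Auxiliary Identities}

A \emph{word} is a finite, possibly empty, sequence $u=(u_1,\dots,u_m)$ of positive integers, called its \emph{letters}. We write $\overline{u}$ for its reversal and $1^l$ for the word of $l$ ones. Concatenation is denoted by juxtaposition, or by commas where this is clearer. Put
\[
\pi(u)=u_1\cdots u_m,\qquad
\sigma(u)=\sum_{i=1}^{m}\frac{1}{u_1\cdots u_i},\qquad
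\theta(u)=\sigma(u)+\frac{1}{\pi(u)}.
\]
Define $z(\emptyset)=2$ and $z(u,c)=c\,z(u)+1$ for a letter $c$. Directly from the definitions,
\begin{equation}\label{eq:concat}
\sigma(uw)=\sigma(u)+\frac{\sigma(w)}{\pi(u)},\qquad
z(uw)=\pi(w)\bigl(z(u)+\sigma(w)\bigr).
\end{equation}
We also have $\theta(\emptyset)=1$ and $\theta(c,u)=(1+\theta(u))/c$. By induction, a word $u$ whose letters are all at least $2$ therefore satisfies
\begin{equation}\label{eq:theta}
\sigma(u)<\theta(u)\le1,\qquad\text{and}\qquad \theta(u)\le\frac{2}{u_1}\quad\text{if }u\ne\emptyset.
\end{equation}

Let $v_0v_1\dots v_{m+1}$ be a path between two leaves of a tree $T$. Delete the edges of this path, and let $x_i$ be the number of subtrees that contain $v_i$ in the component of $v_i$. Then $x_0=x_{m+1}=1$, and we call $x=(x_1,\dots,x_m)$ the word of the path. The number of subtrees of $T$ that meet the path is
\[
F(x)=\sum_{0\le i\le j\le m+1}x_i\cdots x_j .
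\]
Permuting the components of $v_1,\dots,v_m$ along the path changes neither the degree sequence nor the number of subtrees that miss the path. Hence, \emph{if $T$ is minimal, no permutation of $x$ has a smaller value of $F$.} For a longest path of a caterpillar, an internal vertex of degree $d$ contributes the letter $2^{d-2}$.

The next four identities compare values of $F$. Let $y,y',u,w$ be words and $c,M$ be letters. Put $L=z(y)$, $R=z(y')$ and $\Phi(u)=F(y\,u\,\overline{y'})$. Then
\begin{align}
\Phi(u)-\Phi(\overline{u})
 &=(R-L)\,\pi(u)\bigl(\sigma(u)-\sigma(\overline{u})\bigr),\label{eq:reverse}\\
\Phi(1^l)-\Phi(\emptyset)
 &=l(L+R-2)+\frac{l(l+1)}{2},\label{eq:insert}\\
\Phi(c,w,M)-\Phi(M,w,c)
 &=(M-c)\,\pi(w)\bigl(R(1+\sigma(w))-L(1+\sigma(\overline{w}))\bigr),\label{eq:swap}\\
\Phi(2,2,w,4)-\Phi(4,w,2,2)
 &=(8\pi(w)-2)(R-L)+2\pi(w)\bigl(\sigma(\overline{w})-\sigma(w)\bigr).\label{eq:block}
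\end{align}
Reversing a segment, as in \eqref{eq:reverse}, is the exchange used in \cite{KW,ZZ}. Identity \eqref{eq:insert} expresses the number of subtrees as a quadratic in the length of an internal path; this count also appears in \cite{W}, Section 3.

We need two further facts. Call a word a \emph{valley} if it first weakly decreases and then weakly increases, where either part may be empty. The first fact combines results (1) and (2) of \cite{ZZ}, and we include a short proof for completeness.

\begin{lem}\label{lem:valley}
A minimal tree is a caterpillar, and the word of every path between two of its leaves is a valley.
\end{lem}

\begin{lem}\label{lem:value}
A word $y$ with letters in $\{2,4,8,\dots\}$ is determined by $z(y)$.
\end{lem}

The four identities, formula \eqref{eq:count} and the two lemmas are proved in Section \ref{sec:aux}.

\section{Proof of the Main Result}

Let $T$ be minimal. By Lemma \ref{lem:valley}, $T$ is a caterpillar, and the word $x$ of a longest path is a valley. We construct a run that produces $T$ by reading $x$ from both ends.

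Before step $i$, we have $x=y\,u\,\overline{y'}$, where $y$ and $y'$ are the words of the two arms built so far. Their values are $L=z(y)$ and $R=z(y')$. The remaining word $u$ is a valley, so its largest letter $M=2^{d_i-2}$ occurs at one of its ends. If $M$ occurs at an end next to an arm of value $\min(L,R)$, we add it to that arm, and the step is balanced. Otherwise we add it to the other arm. It suffices to show that in this second situation step $i$ is free.

By symmetry, we may then assume that $L<R$, that $u$ ends with $M$, and that $u_1<M$. Since all letters are powers of $2$, we have $u_1\le M/2$. Minimality and \eqref{eq:reverse} give
\begin{equation}\label{eq:opt}
\sigma(u)\le\sigma(\overline{u}).
\end{equation}
We show in turn that $l\ge1$, that $d_i\ge5$, and that $2^{h-i}<32l$.

\subsection{There is a vertex of degree 2}

If $l=0$, then all letters of $u$ are at least $2$, and \eqref{eq:theta} yields
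\[
\sigma(\overline{u})<\frac{2}{M}\le\frac{1}{u_1}\le\sigma(u),
\]
contrary to \eqref{eq:opt}. So $l\ge1$, and we can write
\[
u=a\,1^l\,\overline{b},\qquad a=(a_1,\dots,a_p),\qquad b=(b_1,\dots,b_q),
\]
where $a$ and $b$ are weakly decreasing words with letters at least $2$, and $b_1=M$. Put $A=\pi(a)$ and $B=\pi(b)$.

As $b$ is weakly decreasing, $\sigma(\overline{b})\ge\sigma(b)$. If $p=0$, this gives
\[
\sigma(u)=l+\sigma(\overline{b})>\frac{l}{B}+\sigma(b)=\sigma(\overline{u}),
\]
again contrary to \eqref{eq:opt}. Thus $p\ge1$ and $2\le a_1\le M/2$. By \eqref{eq:concat}, \eqref{eq:opt} and $\sigma(\overline{a})<1$,
\begin{equation}\label{eq:key}
\sigma(a)+\frac{l}{A}\le\sigma(u)\le\sigma(\overline{u})
=\sigma(b)+\frac{l+\sigma(\overline{a})}{B}<\theta(b)+\frac{l}{B}.
\end{equation}
Since $\sigma(a)\ge1/a_1\ge2/M\ge\theta(b)$, it follows that $A>B$. In particular $A>a_1$, so $p\ge2$. Then $\sigma(a)\ge\theta(b)+1/(a_1a_2)$, and \eqref{eq:key} gives $1/(a_1a_2)<l/B$. To summarize,
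\begin{equation}\label{eq:facts}
M\ge4,\qquad p\ge2,\qquad B<A,\qquad B<l\,a_1a_2 .
\end{equation}

\subsection{The current degree is at least 5}

Suppose that $M=4$. Then all letters of $a$ equal $2$, so $u=(2,2,w,4)$ with $w=a'\,1^l\,\overline{b'}$, where $\pi(a')=A/4$ and $\pi(b')=B/4$. By \eqref{eq:concat}, \eqref{eq:theta} and \eqref{eq:facts},
\[
\sigma(w)<\theta(a')+\frac{4l}{A}<1+\frac{4l}{B}\le1+\sigma(\overline{w}).
\]
As $R-L\ge1$, identity \eqref{eq:block} gives
\[
\Phi(u)-\Phi(4,w,2,2)>8\pi(w)-2-2\pi(w)>0 .
\]
This contradicts minimality. Hence $M\ge8$, that is, $d_i\ge5$.

\subsection{Few vertices of degree at least 4 remain}

Let $t$ be the least integer with $4^t\ge8l$. Then $t\ge2$ and $4^t<32l$. Call a letter \emph{large} if it is at least $4$. The word $u$ has exactly $h-i+1$ large letters. We show that it has at most $2t+1$, which gives $2^{h-i}\le4^t<32l$.

\medskip
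\noindent\emph{Case 1: $R<3L$.} We first consider $b$. If $b_2$ exists and is large, then \eqref{eq:theta} gives $\theta(b)\le(1+2/b_2)/M\le3/(2M)$. Together with $\sigma(a)\ge2/M$ and \eqref{eq:key}, this yields $1/(2M)<l/B$, so
\[
b_2\cdots b_q=\frac{B}{M}<2l\le4^{t-1}.
\]
Thus at most $t-2$ of the letters $b_2,\dots,b_q$ are large. If $b_2$ is absent or not large, none of them is. In either case, $b$ has at most $t-1$ large letters.

Next we show that $a$ has at most $t+2$ large letters. We may assume $p\ge4$. Consider the segment $(a_p,1^l)$ of $x$. Since
\[
\sigma(a_p,1^l)=\frac{l+1}{a_p}<l+\frac{1}{a_p}=\sigma(1^l,a_p),
\]
minimality and \eqref{eq:reverse}, applied to this segment, give $z(y,a_1,\dots,a_{p-1})\le z(y'b)$. Using \eqref{eq:concat}, $R+1\le3L$ and \eqref{eq:facts}, we obtain
\[
L\,a_1\cdots a_{p-1}\le B\bigl(R+\sigma(b)\bigr)<3LB<3L\,l\,a_1a_2 .
\]
Therefore $a_3\cdots a_{p-1}<3l<4^t$, and at most $t-1$ of these letters are large. Allowing for $a_1,a_2$ and $a_p$ gives the bound $t+2$. Altogether, $u$ has at most $2t+1$ large letters.

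\medskip
\noindent\emph{Case 2: $R\ge3L$.} Suppose that $u$ has at least $2t+2$ large letters. Then
\[
w=(a_2,\dots,a_p,b_q,\dots,b_2)
\]
has at least $2t$ large letters, so we can split it as $w=w'w''$ with $\pi(w'),\pi(w'')\ge4^t\ge8l$. We compare $u$ with its permutation
\[
u^*=(M,w',1^l,w'',a_1).
\]
Put $X=z(y,M,w')$ and $Y=z(y',a_1,\overline{w''})$. Applying \eqref{eq:insert} to the block of ones in each of the two words gives
\begin{align*}
\Phi(u)&\ge\Phi(a_1,w,M)+\frac{l(l+1)}{2},\\
\Phi(u^*)&\le\Phi(M,w,a_1)+\frac{l(l+1)}{2}+l(X+Y).
\end{align*}
The word $w$ contains no ones, so $\sigma(\overline{w})<1$, and \eqref{eq:swap} yields
\[
\Phi(a_1,w,M)-\Phi(M,w,a_1)\ge\frac{M}{2}\,\pi(w)(R-2L)\ge\frac16\,MR\,\pi(w).
\]
From $L\ge2$ and $R\ge3L$ we get $L+1\le R/2$ and $R+1\le7R/6$. By \eqref{eq:concat} and \eqref{eq:theta},
\begin{align*}
X&<M\pi(w')(L+1)\le\frac12\,MR\,\pi(w'),\\
Y&<a_1\pi(w'')(R+1)\le\frac{7}{12}\,MR\,\pi(w'').
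\end{align*}
Both $l\pi(w')$ and $l\pi(w'')$ are at most $\pi(w)/8$. Consequently,
\[
\Phi(u)-\Phi(u^*)>\left(\frac16-\frac{13}{96}\right)MR\,\pi(w)>0,
\]
which contradicts minimality.

\medskip
Hence every step of our run is balanced or free, and Theorem \ref{thm:main} is proved.

\subsection{The corollaries and sharpness}

By Lemma \ref{lem:value}, the unordered pair of arms before a balanced step determines the unordered pair after it. So if there are $f$ free steps, the admissible runs produce at most $2^f$ non-isomorphic trees. Under either assumption of Corollary \ref{cor:unique} we have $f=0$, which proves that corollary. If $l\ge1$, then \eqref{eq:free} gives $f<6+\log_2l$, so $2^f<64l$. Each of these runs is evaluated by \eqref{eq:count} with $O(n)$ operations on integers of $O(n)$ bits. This proves Corollary \ref{cor:list}.

Free steps do matter, and minimal trees need not be unique. Take $(d_1,\dots,d_5)=(5,5,4,4,4)$ and $l\ge1$. The numbers $d_i-2$ form the standard worst case for the scheduling rule in \cite{G}. The first step of a run is always balanced, so there are two admissible trees. The balanced caterpillar has $(z_1,\dots,z_5)=(17,17,69,69,277)$, and the other tree has $(17,137,9,37,149)$. By \eqref{eq:count}, their numbers of subtrees are
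\[
19226+344\,l+\frac{l(l+1)}{2}\qquad\text{and}\qquad 20486+284\,l+\frac{l(l+1)}{2}.
\]
Thus the first is the unique minimal tree for $l\le20$, the second is the unique minimal tree for $l\ge22$, and both are minimal for $l=21$. In particular, the degree bound $4$ in Corollary \ref{cor:unique} cannot be raised.

The behaviour for large $l$ in this example is general. Define the \emph{discrepancy} of a run as the absolute difference between the sums of $d_i-2$ over its two arms.

\begin{prop}\label{prop:partition}
Suppose that $k\ge1$ and $d_k\ge4$, and let $Q=2^{\frac12\sum_i(d_i-2)}$. If $l\ge8Q$, then every run that produces a minimal tree has the least discrepancy among all runs.
\end{prop}

\begin{proof}
Consider a run with discrepancy $\delta$, and let $A$ and $B$ be the products of the letters of its two arms. Then $AB=Q^2$ and $A+B=Q(2^{\delta/2}+2^{-\delta/2})$. Let $m\ge2Q$ be the least value of $A+B$ over all runs. All discrepancies have the same parity, so $A+B\ge5m/4$ whenever $\delta$ is not the least one.

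Up to a constant that depends only on the degree sequence, \eqref{eq:count} equals
\[
G=LR+l(L+R)+E,
\]
where $E$ is the sum of all values taken by the two arms other than their final values. All letters are at least $4$, so $0\le E\le(L+R)/3$. For the same reason, \eqref{eq:concat} gives $2A\le L\le7A/3$ and $2B\le R\le7B/3$. Hence a run of least discrepancy satisfies
\[
G\le\frac{49}{9}Q^2+\frac73\left(l+\frac13\right)m,
\]
while every other run satisfies $G\ge4Q^2+\frac52\,lm$. Since $Q^2\le Qm/2$, $l\ge8Q$ and $Q\ge2$, the second bound exceeds the first by
\[
\frac{lm}{6}-\frac{13}{9}Q^2-\frac79m\ge\frac{(11Q-14)\,m}{18}>0.\qedhere
\]
\end{proof}

Now let $s\ge1$, and take two vertices of degree $5$, $2s+1$ of degree $4$ and $l=2^{2s+7}=8Q$ of degree $2$. Discrepancy $0$ is attainable, with sum $2s+4$ on each arm. By parity, it requires both vertices of degree $5$ to lie on the same arm. So step $2$ is unbalanced in every run that produces a minimal tree, although $2^{h-2}=l/64$. Therefore the constant $32$ in \eqref{eq:free} cannot be replaced by $1/64$, even for arbitrarily large $l$.

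\section{Proof of Identities and Lemmas}\label{sec:aux}

All the identities come from one decomposition. For a word $u$, let $I(u)$ be the sum of the products of all its nonempty segments. Let $P(u)$ and $S(u)$ be the corresponding sums over its nonempty prefixes and suffixes. Then $I(\overline{u})=I(u)$, and
\begin{equation}\label{eq:PS}
1+S(u)=\pi(u)\bigl(1+\sigma(u)\bigr),\qquad
1+P(u)=\pi(u)\bigl(1+\sigma(\overline{u})\bigr).
\end{equation}
Put $H(y)=I(1,y)$. By induction on the length of $y$, we have $S(1,y)=z(y)-1$. Hence
\begin{equation}\label{eq:H}
H(\emptyset)=1,\qquad H(y,c)=H(y)+c\,z(y).
\end{equation}

\begin{claim}\label{claim:split}
With $L=z(y)$ and $R=z(y')$, every word $u$ satisfies
\begin{align*}
F(y\,u\,\overline{y'})={}&H(y)+H(y')+I(u)+(L-1)P(u)+(R-1)S(u)\\
&+(L-1)(R-1)\pi(u).
\end{align*}
\end{claim}

\begin{proof}
Cut $(1,y,u,\overline{y'},1)$ into the three parts $(1,y)$, $u$ and $(\overline{y'},1)$. The segments inside a single part give the first three terms. The segments that start in the first part and end in the second give $(L-1)P(u)$, and those that start in the second and end in the third give $(R-1)S(u)$. The segments that start in the first part and end in the third give the last term.
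\end{proof}

\begin{proof}[Proof of \eqref{eq:reverse}--\eqref{eq:block} and \eqref{eq:count}]
Reversing $u$ interchanges $P(u)$ and $S(u)$ and leaves the other quantities in Claim \ref{claim:split} unchanged. Thus $\Phi(u)-\Phi(\overline{u})=(R-L)(S(u)-P(u))$, which is \eqref{eq:reverse} by \eqref{eq:PS}.

For $u=1^l$ we have $P(u)=S(u)=l$, $I(u)=l(l+1)/2$ and $\pi(u)=1$. This gives \eqref{eq:insert}.

Next, apply the claim to the outer words $(y,c)$ and $(y',M)$ and the middle word $w$. By \eqref{eq:H},
\begin{align*}
\Phi(c,w,M)={}&H(y)+H(y')+I(w)+cL\bigl(1+P(w)\bigr)+MR\bigl(1+S(w)\bigr)\\
&+cMLR\,\pi(w).
\end{align*}
Subtracting the same expression with $c$ and $M$ interchanged, and using \eqref{eq:PS}, gives \eqref{eq:swap}.

Similarly, the outer words $(y,2,2)$ and $(y',4)$ give
\begin{align*}
\Phi(2,2,w,4)={}&H(y)+H(y')+I(w)+6L+2+4R\\
&+(4L+2)P(w)+4R\,S(w)+4R(4L+2)\pi(w).
\end{align*}
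The value $\Phi(4,w,2,2)$ is obtained by interchanging $L$ with $R$ and $P$ with $S$. The difference is $(8\pi(w)-2)(R-L)+2(P(w)-S(w))$, which is \eqref{eq:block}.

Finally, let $y$ and $y'$ be the words of the arms at the end of a run. By \eqref{eq:H}, $H(y)+H(y')=2+\sum_i(z_i-1)$. The subtrees that miss the path between the two starting vertices are the $\sum_i(d_i-2)$ pendant leaves. Adding these to the value of the claim for $u=1^l$ gives \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:valley}]
Let $(x_1,\dots,x_m)$ be the word of a path between two leaves of a minimal tree $T$. For $1\le i<m$, put $L_i=z(x_1,\dots,x_{i-1})$ and $R_i=z(x_m,\dots,x_{i+2})$. Minimality and \eqref{eq:reverse}, applied to the segment $(x_i,x_{i+1})$, give
\[
(R_i-L_i)(x_{i+1}-x_i)\le0 .
\]
The sequence $R_i-L_i$ is strictly decreasing, so it vanishes at most once. While it is positive the word weakly decreases, and once it is negative the word weakly increases. Hence the word is a valley.

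If $T$ is not a caterpillar, then some vertex $v$ has three neighbours $v_1,v_2,v_3$ that are not leaves. Let $n_j$ be the number of subtrees of $T-v$ that contain $v_j$, and assume that $n_1,n_2\le n_3$. Extend $v_1vv_2$ to a path between two leaves. In its word, the letters at $v_1$ and $v_2$ are at most $n_1$ and $n_2$, while the letter at $v$ is at least $n_3+1$. This word is not a valley, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:value}]
The empty word has value $2$, and every other word with letters in $\{2,4,8,\dots\}$ has an odd value that is at least $5$. Let $y=(y_0,c)$, so that $z(y)-1=c\,z(y_0)$. If $z(y)-1$ is a power of $2$, then $y_0$ is empty and $c=(z(y)-1)/2$. Otherwise, $c$ is the largest power of $2$ that divides $z(y)-1$. In both cases $c$ and $z(y_0)$ are determined by $z(y)$, and the lemma follows by induction.
\end{proof}

\end{document}
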